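# Kostant's problem for all parabolic Verma modules in type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the enveloping algebra of $\mathfrak{gl}_n$ surjects onto the ad-finite endomorphisms of a parabolic Verma module. The parabolic subalgebra and the highest weight are arbitrary. Mazorchuk and Srivastava solved this problem in the principal block for minimal and maximal parabolic subalgebras. We also answer their question on thin modules: a thin parabolic Verma module and its socle have the same answer to Kostant's problem.

## 1. Introduction

Let $G=GL_n(\mathbb C)$, $\mathfrak g=\mathfrak{gl}_n$, $U=U(\mathfrak g)$ and $V=\mathbb C^n$. For $\mathfrak g$-modules $M,N$, let $\mathcal L(M,N)$ be the space of linear maps $M\to N$ on which the adjoint action is locally finite. Put $\mathcal L(M)=\mathcal L(M,M)$. The module $M$ is *Kostant positive* if $U\to\mathcal L(M)$ is surjective. Kostant's problem [Jo] is to decide when this holds. For highest weight modules it makes no difference whether one uses $\mathfrak{gl}_n$ or $\mathfrak{sl}_n$.

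### Previous results

Positivity is classical for Verma modules [Jo], quotients of dominant Verma modules [Ja, 6.9], and certain simple parabolic Verma modules [GJ]. For modules induced from one-dimensional representations in type A, it follows from [BB] and [KP].

The strongest classification known to me is due to Mazorchuk and Srivastava [MSr] and concerns the principal block.

* They classify the Kostant positive parabolic Verma modules for minimal and for maximal parabolic subalgebras (§4.2, §5.5).
* For other parabolic subalgebras they give a sufficient condition (§6.2) and a necessary condition, thinness (§6.3). These conditions do not coincide.
* They ask whether a thin module always has the same answer as its socle (§6.4).

For simple highest weight modules the problem is open in general. See [MMM, CM1, CM2] for recent progress.

### New results

For $u,v\in\mathbb C$, write $u<v$ if $v-u\in\mathbb Z_{>0}$. A *block* is a nonempty finite subset of a coset of $\mathbb Z$ in $\mathbb C$. An *interval* is a block of the form $\{u,u+1,\dots,u+k\}$.

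Let $\mathbf A=(A_1,\dots,A_r)$ be blocks of sizes $m_1,\dots,m_r$ with sum $n$. Put $n_j=m_1+\dots+m_j$. Let $P$ be the stabilizer of the standard flag $V_j=\mathbb C^{n_j}$, with Lie algebra $\mathfrak p$ and nilradical $\mathfrak u$. Put $\rho=(0,-1,\dots,1-n)$. Define $\lambda$ by letting $\lambda+\rho$ list $A_1$ in decreasing order, then $A_2$, and so on. Let $E(\mathbf A)$ be the simple finite-dimensional $\mathfrak p$-module of highest weight $\lambda$, and set
$$M(\mathbf A)=U\otimes_{U(\mathfrak p)}E(\mathbf A).$$
Every parabolic Verma module has this form. We have $\dim E(\mathbf A)=1$ exactly when all blocks are intervals.

**Definition.** A block $B$ *splits* a block $A$ if there are $a<b<a'$ with $a,a'\in A\setminus B$ and $b\in B\setminus A$. A family of blocks is *admissible* if $|B|>|A|$ whenever a member $B$ splits a member $A$.

**Theorem A.** *The module $M(\mathbf A)$ is Kostant positive if and only if $\mathbf A$ is admissible.*

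This includes singular and non-integral weights. In particular, the answer does not depend on the order of the blocks, and it can be tested on pairs of blocks.

Call $M(\mathbf A)$ *thin* if exactly one composition factor, counted with multiplicity, has Gelfand–Kirillov dimension $\dim\mathfrak u$. The module is free over the enveloping algebra of the opposite nilradical, so every nonzero submodule has this dimension. That factor is therefore the socle. In the principal block this is the definition of [MSr], by [Ir].

**Theorem B.** *A thin parabolic Verma module is Kostant positive if and only if its simple socle is Kostant positive.*

**Corollary C.** *Let $\Delta^{\mathfrak p}_w$ be the parabolic Verma module of highest weight $w\cdot0$, and put $C_j=w^{-1}\{n_{j-1}+1,\dots,n_j\}$. Then $\Delta_w^{\mathfrak p}$ is Kostant positive if and only if $m_j>m_i$ whenever $i\ne j$ and an element of $C_j$ lies between two elements of $C_i$. The number of such modules is*
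$$\prod_{m\ge1}\frac{(t_m+k_m)!}{t_m!},\qquad k_m=\#\{j:m_j=m\},\quad t_m=\sum_{m_j<m}m_j .$$

For a minimal parabolic the number is $(n-1)!$. For a maximal one it is $\min(m_1,m_2)+1$ if $m_1\ne m_2$, and $2$ otherwise. These agree with [MSr]. For block sizes $(2,3,4)$ there are $18$ positive modules, of which the sufficient condition of [MSr] gives $6$.

Admissibility is strictly stronger than weak separation [LZ]. The latter governs irreducibility of standard modules over finite $W$-algebras [BK, Theorem 8.25] and gives induced primitive ideals [Bru, Theorem 1.3]. For example, $\{1,4\}$ and $\{2,3\}$ are weakly separated but do not form an admissible pair.

### Method

Necessity is proved by deforming to two interacting blocks and computing in the degenerate affine Hecke algebra. For sufficiency we make the largest blocks into intervals and then remove them by Howe duality. The required surjectivity comes from a codimension estimate on the Kraft–Procesi variety. Quantizations of the Kraft–Procesi construction and transfer of ideals by Howe duality appear in [Bry] and [Pr]. We use a version with vector bundle coefficients.

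## 2. The Hecke algebra criterion and compressions

We recall some standard facts; see [AS], [CR, §7.4] and [Hu, Ch. 9]. Let $\omega=\sum e_{kl}\otimes e_{lk}$. The degenerate affine Hecke algebra
$$\mathcal H_d=\bigoplus_{w\in S_d}w\,\mathbb C[x_1,\dots,x_d]$$
acts on $M\otimes V^{\otimes d}$ by $\mathfrak g$-endomorphisms, naturally in $M$. The group $S_d$ permutes the copies of $V$, and $x_k=\sum_{0\le l<k}\omega_{lk}$, where $M$ is in position $0$. Thus $x_{k+1}s_k=s_kx_k+1$.

For $M$ in category $\mathcal O$, let $F_iM$ be the generalized $i$-eigenspace of $\omega$ on $M\otimes V$. The simultaneous generalized eigenspace of $(x_1,\dots,x_d)$ with eigenvalues $(i_1,\dots,i_d)$ is
$$M[i_1\dots i_d]=F_{i_d}\cdots F_{i_1}M.$$
We have $s_kM[\mathbf i]\subset M[\mathbf i]+M[s_k\mathbf i]$.

The module $F_iM(\mathbf A)$ has a parabolic Verma flag with one factor for each block that contains $i$ but not $i+1$. The factor is obtained by replacing $i$ with $i+1$ in that block.

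**Lemma 1.** *A highest weight module $M$ is Kostant positive if and only if $\mathcal H_d\to\operatorname{End}_{\mathfrak g}(M\otimes V^{\otimes d})$ is surjective for every $d$.*

*Proof.* Both $U$ and $\mathcal L(M)$ are rational $PGL_n$-modules. Every simple rational $PGL_n$-module occurs in some $\operatorname{End}V^{\otimes d}$. So positivity is equivalent to surjectivity, for all $d$, of
$$(U\otimes\operatorname{End}V^{\otimes d})^G\longrightarrow(\mathcal L(M)\otimes\operatorname{End}V^{\otimes d})^G=\operatorname{End}_{\mathfrak g}(M\otimes V^{\otimes d}).$$
By the first fundamental theorem of invariant theory, $(\mathbb C[\mathfrak g]\otimes\operatorname{End}V^{\otimes d})^G$ is spanned over $\mathbb C[\mathfrak g]^G$ by the maps $y\mapsto w\circ(y^{k_1}\otimes\dots\otimes y^{k_d})$. These are the symbols of the elements $wx_1^{k_1}\cdots x_d^{k_d}$. Hence the left side is generated by $\mathcal H_d$ and the centre of $U$. The centre acts on $M$ by scalars. ∎

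Define *compressions* $c_i^\pm$, for $i\in\mathbb C$, as follows.

* $c_i^+$ replaces $i$ by $i+1$ in every block containing $i$ but not $i+1$.
* $c_i^-$ replaces $i+1$ by $i$ in every block containing $i+1$ but not $i$.

**Lemma 2.** *Suppose $c_i^\pm$ changes exactly $k$ blocks of $\mathbf A$. Then $M(c_i^\pm\mathbf A)$ is a direct summand of $M(\mathbf A)\otimes V^{\otimes k}$ for the sign $+$, and of $M(\mathbf A)\otimes (V^*)^{\otimes k}$ for the sign $-$. If $M(\mathbf A)$ is Kostant positive, so is $M(c_i^\pm\mathbf A)$.*

*Proof.* The automorphism $e_{kl}\mapsto-e_{n+1-l,n+1-k}$ interchanges $V$ and $V^*$, reverses the order of the blocks, and replaces each entry $u$ by $1-n-u$. So it suffices to treat $c_i^+$.

Put $M=M(\mathbf A)$, $N=M(c_i^+\mathbf A)$ and $K=F_i^kM$. Then $F_iK=0$, and $K\neq0$ has a flag with all factors isomorphic to $N$. Lifting highest weight vectors splits this flag. So $K$ is a direct sum of copies of $N$.

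Let $\epsilon$ be the spectral projection of $M\otimes V^{\otimes(k+d)}$ onto $K\otimes V^{\otimes d}$. It is given by a symmetric polynomial in $x_1,\dots,x_k$, so it commutes with $\mathcal H_k\otimes\mathcal H_d$. Let $\mathcal B$ be the image of $\mathcal H_k\otimes\mathcal H_d$ in $\operatorname{End}(K\otimes V^{\otimes d})$.

We show by induction on length that $\epsilon w\epsilon\in\mathcal B$ for all $w\in S_{k+d}$. We may assume that $w\neq1$ is shortest in $w(S_k\times S_d)$. Then $l=w(k+1)\le k$. For every $t$,
$$(x_l-i)^tw-w(x_{k+1}-i)^t\in\sum_{\ell(w')<\ell(w)}w'\,\mathbb C[x_1,\dots,x_{k+d}].$$
For large $t$ we have $\epsilon(x_l-i)^t=0$, so $\epsilon w\epsilon\,(x_{k+1}-i)^t\in\mathcal B$. Since $F_iK=0$, the element $x_{k+1}-i$ is invertible in the finite-dimensional algebra $\mathcal B$. This proves the claim.

If $M$ is positive, Lemma 1 now gives $\mathcal B=\operatorname{End}_{\mathfrak g}(K\otimes V^{\otimes d})$. This algebra is therefore spanned by the elements $(\phi\otimes1)h$ with $\phi\in\operatorname{End}_{\mathfrak g}K$ and $h\in\mathcal H_d$. Cut down by a projection $K\to N$, which commutes with $\mathcal H_d$. As $\operatorname{End}_{\mathfrak g}N=\mathbb C$, the algebra $\mathcal H_d$ surjects onto $\operatorname{End}_{\mathfrak g}(N\otimes V^{\otimes d})$. Apply Lemma 1. ∎

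## 3. Admissibility is necessary

Suppose that $M(\mathbf A)$ is Kostant positive and that a block $B$ splits a block $A$ with $|B|\le|A|$. We derive a contradiction.

**Step 1: deforming the other blocks.** Keep $A$ and $B$ fixed and translate every other block $A_j$ by a parameter $z_j$. The resulting modules $M_z$ are realized on one vector space, with action polynomial in $z$.

The space $\operatorname{End}_{\mathfrak g}(M_z\otimes V^{\otimes d})$ is isomorphic to the space of singular vectors in $M_z\otimes\operatorname{End}V^{\otimes d}$ whose weight is the highest weight of $M_z$. This is the kernel of a finite matrix polynomial in $z$, so its dimension is upper semicontinuous. The dimension of the image of $\mathcal H_d$ is lower semicontinuous. The two dimensions agree at $z=0$, and hence on a nonempty Zariski open set.

Choose $z$ in all of these countably many open sets, and such that no other block meets the coset $A+\mathbb Z$. By Lemma 1, $M_z$ is positive. Twisting by a character, we may therefore assume that $A$ and $B$ are the only blocks in $\mathbb Z$.

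**Step 2: two patterns.** Label an integer $a$, $b$, $\times$ or $\circ$ according as it lies in $A$ only, in $B$ only, in both, or in neither. Reading only the letters $a,b$ from left to right gives the *word* of $(A,B)$. A *run* is a maximal string of equal consecutive letters in the word.

A compression can interchange a letter with an adjacent $\times$ or $\circ$. It can also replace adjacent labels $ab$ or $ba$ by $\circ\times$. By Lemma 2, these operations preserve positivity.

Our word has at least three runs. If it has exactly three, it is $a^pb^ma^q$ with $m\le p+q$. If it has more, consider the shorter of two adjacent interior runs, and interchange the names of the blocks if necessary. In either case there is a consecutive subword $a^pb^ma^q$ with $p,q\ge1$ and $1\le m\le p+q$.

If $m\ge2$, cancel $m-2$ pairs of unequal letters, leaving an $a$ on each side. Now move the relevant letters together and translate. We obtain a positive module $M$ with labels $aba$ at $1,2,3$, or with labels $abba$ at $1,2,3,4$. Below we describe parabolic Verma modules by their labels at these positions.

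**Step 3: the pattern $aba$.** Both $M[12]$ and $M[21]$ are isomorphic to $M(\circ a\times)$. Their sum is an $\mathcal H_2$-stable summand with endomorphism algebra $\operatorname{Mat}_2(\mathbb C)$. On it,
$$x_1=\operatorname{diag}(1,2),\qquad x_2=\operatorname{diag}(2,1).$$
Let $(s_{kl})$ be the matrix of $s_1$. The relation $x_2s_1=s_1x_1+1$ gives $s_{11}=1$. Then $s_1^2=1$ gives $s_{12}s_{21}=0$. So the image of $\mathcal H_2$ is triangular, contradicting Lemma 1.

**Step 4: the pattern $abba$.** Here
$$M[123]\cong M(\circ ba\times),\qquad M[321]\cong M(\circ ab\times),\qquad M[213]=0.$$
No element of $\mathcal H_3$ has a nonzero component from $M[123]$ to $M[321]$, or in the other direction. For permutations of length less than three, this is clear from the eigenvalues. For $s_1s_2s_1$, either component factors through $M[213]=0$. By Lemma 1, there are no nonzero homomorphisms between $M(\circ ba\times)$ and $M(\circ ab\times)$.

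The module $N=M(\circ\times\circ\times)$ is obtained from $M$ by $c_1^+$ and $c_3^+$, so it is positive. Hence $\operatorname{End}_{\mathfrak g}(F_2N)$ is generated by the nilpotent element $x_1-2$, and $F_2N$ is indecomposable. There is an exact sequence
$$0\to M'\to F_2N\to M''\to0,\qquad \{M',M''\}=\{M(\circ ba\times),M(\circ ab\times)\}.$$
By Lemma 2, $N$ is a summand of $M'\otimes V^*$. Adjunction gives a nonzero map $N\otimes V\to M'$. By central characters it is nonzero on $F_2N$. Its restriction to $M'$ is a scalar, which is zero because the sequence does not split. We obtain a nonzero map $M''\to M'$, a contradiction.

This proves the "only if" part of Theorem A.

## 4. Making the largest blocks into intervals

**Lemma 3.** *Every admissible $\mathbf A$ is obtained by compressions from an admissible $\mathbf A^\circ$ in which all blocks of maximal size are intervals.*

*Proof.* Let $m$ be the maximal size. Different cosets of $\mathbb Z$ can be treated separately, so we work in $\mathbb Z$ and write $[p,q]$ for integer intervals. An interval is never split. It therefore suffices to arrange that the blocks of size $m$ are intervals and that the smaller blocks form an admissible family.

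We prove that this can be arranged for any family $\mathcal F\sqcup\mathcal J$ such that:

* $\mathcal F$ is admissible, with all sizes at most $m$;
* $\mathcal J$ consists of intervals of size $m$;
* $\min J\le\min A$ for all $J\in\mathcal J$ and all $A\in\mathcal F$ of size $m$.

If $\mathcal F$ has no member of size $m$, we are done. Otherwise let $B$ be the lexicographically least one. Thus the word of $B$ and any different member of size $m$ begins with an element of $B$. Put $p=\min B$ and $q=\max B$, and call the elements of $[p,q]\setminus B$ *gaps*.

We induct first on the number of members of $\mathcal F$ of size $m$, and then on the number of gaps. If there are no gaps, move $B$ to $\mathcal J$. Assume now that there is a gap.

*Claim. There is a gap $v$ such that each $A\in\mathcal F$ containing $v$ contains exactly one of $[p,v]$ and $[v,q]$.*

No member of $\mathcal F$ splits $B$ or properly contains it. So a member containing a gap $u$ contains exactly one of $B_{<u}$ and $B_{>u}$. Call it *left at $u$* or *right at $u$* accordingly. Let $v$ be the least gap such that every member right at $v$ contains $[v,q]$. The largest gap has this property, so $v$ exists.

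Suppose $A'$ is left at $v$ but does not contain $[p,v]$. Let $u$ be the largest element of $[p,v]\setminus A'$. It is a gap and $u<v$. By the choice of $v$, some $A$ is right at $u$ and does not contain $[u,q]$. Choose
$$b\in B_{<u}\setminus A,\qquad b'\in B_{>v}\setminus A'.$$
Then $b\in A'\setminus A$ and $u,b'\in A\setminus A'$. If some $t\in[u+1,v]$ were not in $A$, the elements $b<u<t<b'$ would show that $A$ and $A'$ split each other. This is impossible. Thus $A\supset[u,v]$. Then $A$ is right at $v$, so it contains $[v,q]$, a contradiction. The claim follows.

From now on, *left* and *right* refer to $v$. Define $\varphi:\mathbb Z\setminus\{v\}\to\mathbb Z\setminus\{p,q+1\}$ by $\varphi(u)=u+1$ if $p\le u<v$ or $u>q$, and $\varphi(u)=u$ otherwise. For $A\in\mathcal F$ put
$$A^*=\begin{cases}\varphi(A\setminus\{v\})\cup\{p\}&A\text{ left},\\ \varphi(A\setminus\{v\})\cup\{q+1\}&A\text{ right},\\ \varphi(A)&v\notin A.\end{cases}$$

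For any two members, this operation changes at most the lengths of the runs in their word:

* If neither contains $v$, or both are left, or both are right, the word is unchanged.
* If exactly one contains $v$, its letter at $v$ moves only past copies of the same letter.
* If $A$ is left and $A'$ is right, the letters in $[p,v-1]$ all belong to $A$, and there is at least one. The new letter at $p$ joins their run. The same holds for $A'$ on the right.

So $\mathcal F^*$ is admissible, and $B^*$ is its lexicographically least member of size $m$. The block $B^*$ has one gap fewer than $B$. Also $\min A^*\ge\min A$ for all $A$. Hence the induction hypothesis applies to $\mathcal F^*\sqcup\mathcal J$.

It remains to recover $\mathcal F\sqcup\mathcal J$. For large $t$, apply in order
$$c_p^-,c_{p+1}^-,\dots,c_{v-1}^-;\qquad c_q^+,c_{q-1}^+,\dots,c_{v+1}^+;\qquad c_v^-,c_{v+1}^-,\dots,c_t^-.$$
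After the first group, the image of $A^*$ agrees with $A$ below $v$, and it contains $v$ exactly when $A$ is left. After the second group, its part above $v+1$ is $A_{>v}+1$, and it contains $v+1$ exactly when $A$ is right. The third group then produces $A$.

For $J\in\mathcal J$ we have $\min J\le p$ and $\max J<q$. The first group fixes $J$, the second shifts $J_{>v}$ up by one, and the third shifts it back. ∎

## 5. Induced modules and the Kraft–Procesi variety

### 5.1. Symbols

Identify $\mathfrak g^*$ with $\mathfrak g$ by the trace form. Let $\mathbb O$ be the Richardson orbit of $P$. Its Jordan type is the transpose of the partition with parts $m_j$, so it does not depend on their order. The map $G\times^P\mathfrak u\to\overline{\mathbb O}$ is proper and is an isomorphism over $\mathbb O$.

Let $Y$ be a finitely generated right $U$-module with associated variety in $\overline{\mathbb O}$. Write $\operatorname{mult}Y$ for the multiplicity of $\operatorname{gr}Y$ along $\overline{\mathbb O}$. It is additive in exact sequences. Call $Y$ *small* if its associated variety lies in $\partial\mathbb O=\overline{\mathbb O}\setminus\mathbb O$.

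Let $Q,Q'$ be finite-dimensional rational $P$-modules, both twisted by the same character of $\mathfrak p$. Filter $N_Q=U\otimes_{U(\mathfrak p)}Q$ by the subspaces $U_{\le k}Q$. Then $\operatorname{gr}N_Q=\mathbb C[\mathfrak u]\otimes Q$.

The space $\mathcal L=\mathcal L(N_Q,N_{Q'})$ is a rational $G$-module. Let $\mathcal L_{\le k}$ be its largest $G$-submodule mapping $Q$ into $U_{\le k}Q'$. This filtration is exhaustive. Consider the identity
$$\phi(\xi v)=\xi\phi(v)-(\xi\cdot\phi)(v)\qquad(\xi\in\mathfrak g).$$
It shows that $\mathcal L_{\le-1}=0$. It also shows that $\phi\in\mathcal L_{\le k}$ raises filtration degree by at most $k$ and induces an $S(\mathfrak g)$-linear map of the associated graded modules. Write this map as $\bar\phi\in\mathbb C[\mathfrak u]\otimes\operatorname{Hom}(Q,Q')$. The assignment $\phi\mapsto\bar\phi$ is $P$-equivariant.

Let $\mathcal E$ be the vector bundle on $G\times^P\mathfrak u$ associated with $\operatorname{Hom}(Q,Q')$. The formula
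$$\sigma(\phi)(g,y)=\overline{g^{-1}\phi}\,(y)$$
defines a section of $\mathcal E$, which vanishes exactly when $\phi\in\mathcal L_{\le k-1}$. We obtain $S(\mathfrak g)$-linear embeddings, compatible with composition,
$$\operatorname{gr}\mathcal L\hookrightarrow\Gamma(G\times^P\mathfrak u,\mathcal E)\hookrightarrow\Gamma(\mathbb O,\mathcal E).\tag{1}$$
The middle term is a finitely generated torsion-free $\mathbb C[\overline{\mathbb O}]$-module of rank $\dim Q\dim Q'$. This proves the following.

**Lemma 4.** *The right $U$-module $\mathcal L(N_Q,N_{Q'})$ is finitely generated and has multiplicity at most $\dim Q\dim Q'$. Every nonzero submodule has positive multiplicity.*

### 5.2. A codimension estimate

For the rest of Section 5, assume $m_1\le\dots\le m_r$. Call an index $1\le j<r$ a *jump* if $m_j<m_{j+1}$.

The orbit $\mathbb O$ is defined by $\operatorname{rank}y^{r-j}=n_j$ for $0\le j\le r$, and $\overline{\mathbb O}$ by the inequalities $\operatorname{rank}y^{r-j}\le n_j$. The unique flag over $y\in\mathbb O$ is $(\operatorname{im}y^{r-j})_j$. Define the open set
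$$\Omega=\{y\in\overline{\mathbb O}:\operatorname{rank}y^{r-j}=n_j\text{ for every jump }j\}.$$

Put $G_j=GL(V_j)$ and $G'=G_1\times\dots\times G_{r-1}$. Put $X_j=\operatorname{Hom}(V_{j-1},V_j)$ and $X=\bigoplus_{j=2}^rX_j$. A point of $T^*X$ consists of maps $a_j:V_{j-1}\to V_j$ and $b_j:V_j\to V_{j-1}$. Set $y_1=0$ and $y_j=a_jb_j$ for $j\geq2$. Following [KP], let $Z\subset T^*X$ be the subscheme defined by
$$b_{j+1}a_{j+1}=y_j\qquad(1\le j<r).$$
Put $\alpha_j=a_r\cdots a_{j+1}:V_j\to V$, with $\alpha_r=1$. On $Z$ every $y_j$ is nilpotent, and
$$y_r^{\,r-j}=\alpha_j\,b_{j+1}\cdots b_r.\tag{2}$$
In particular, $y_r$ takes values in $\overline{\mathbb O}$.

**Lemma 5.** *The scheme $Z$ is a reduced complete intersection, and the complement of $y_r^{-1}(\Omega)$ has codimension at least two in $Z$.*

*Proof.* The first assertion and the dimension count behind it are due to [KP]. We repeat the count because we need it for the second assertion.

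Fix nilpotent orbits $\mathbb O_j\subset\mathfrak{gl}(V_j)$ of dimensions $d_j$, with $\mathbb O_1=0$. The pairs $(a_j,b_j)$ with $b_ja_j\in\mathbb O_{j-1}$ and $a_jb_j\in\mathbb O_j$ form finitely many $G_{j-1}\times G_j$-orbits, since they are nilpotent representations of a cyclic quiver.

On such an orbit the symplectic form is pulled back from the coadjoint orbit by the moment map. So it has rank $d_{j-1}+d_j$. If the orbit has dimension $d$, the radical of the form lies in the orthogonal complement of the tangent space, whence
$$d-(d_{j-1}+d_j)\le2n_{j-1}n_j-d.$$
Take fibre products over the orbits $\mathbb O_j$. It follows that the preimage in $Z$ of an orbit $\mathbb O'\subset\overline{\mathbb O}$ has dimension at most $\sum n_{j-1}n_j+\frac12\dim\mathbb O'$.

On the other hand, every component of $Z$ has dimension at least
$$2\sum n_{j-1}n_j-\sum_{j<r}n_j^2=\sum n_{j-1}n_j+\tfrac12\dim\mathbb O,$$
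because $\dim\mathbb O=n^2-\sum m_j^2$. Thus $Z$ is a complete intersection and
$$\operatorname{codim}_Z y_r^{-1}(\mathbb O')\ge\tfrac12(\dim\mathbb O-\dim\mathbb O').\tag{3}$$
Over $\mathbb O$ all $a_j$ are injective, by (2). There the differentials of the equations with respect to the $b_j$ are independent. So $Z$ is Cohen–Macaulay and generically smooth, hence reduced.

For $y\in\mathbb O'$ write $\operatorname{rank}y^{r-j}=n_j-k_j$. Then $k_j\ge0$ and $k_0=k_r=0$. We have
$$\begin{aligned}\dim\mathbb O-\dim\mathbb O'&=\sum_j(m_j-k_j+k_{j-1})^2-\sum_jm_j^2\\&=\sum_j(k_j-k_{j-1})^2+2\sum_{j<r}k_j(m_{j+1}-m_j).\end{aligned}$$
If $k_j>0$ at a jump, each of the last two terms is at least $2$. Now apply (3). ∎

### 5.3. Induction by Howe duality

Let $\mathfrak g_j=\mathfrak{gl}(V_j)$, and let $\iota_j\in X_j$ be the inclusion. Let $\delta_j$ be the space of distributions supported at $\iota_j$, that is, functionals on $\mathbb C[X_j]$ killing a power of the maximal ideal of $\iota_j$. Let $D_j$ be the Weyl algebra of transposes of polynomial differential operators, acting on $\delta_j$. It is filtered by order, with $\operatorname{gr}D_j=\mathbb C[T^*X_j]$. The Lie algebra $\mathfrak g_{j-1}\oplus\mathfrak g_j$ acts on $\delta_j$ through $D_j$.

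For a $\mathfrak g_{j-1}$-module $K$, define a $\mathfrak g_j$-module by taking coinvariants:
$$\Theta K=(\delta_j\otimes K)_{\mathfrak g_{j-1}}.$$
The orbit of $\iota_j$ is open. Its stabilizer is the parabolic subalgebra $\mathfrak q_j\subset\mathfrak g_j$ preserving $V_{j-1}$, embedded by $\xi\mapsto(\xi|_{V_{j-1}},\xi)$. Hence $\delta_j\cong U(\mathfrak g_{j-1}\oplus\mathfrak g_j)\otimes_{U(\mathfrak q_j)}\mathbb C$. The tensor identity gives
$$\Theta K\cong U(\mathfrak g_j)\otimes_{U(\mathfrak q_j)}K,\tag{4}$$
where $\mathfrak q_j$ acts on $K$ by restriction to $V_{j-1}$.

In all our applications $\mathcal L(K)$ is a rational $G_{j-1}$-module. For a $G_{j-1}$-stable subalgebra $\mathcal B\subset\mathcal L(K)$, the algebra $(D_j\otimes\mathcal B)^{G_{j-1}}$ acts on $\Theta K$. Denote its image by $\Theta(\mathcal B)\subset\mathcal L(\Theta K)$.

**Lemma 6** (cf. [Ho, Pr]). *If $\mathcal B$ lies in the image of $U(\mathfrak g_{j-1})$, then $\Theta(\mathcal B)$ lies in the image of $U(\mathfrak g_j)$.*

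*Proof.* By reductivity, an invariant lifts to an element $\sum d\otimes u$ of $(D_j\otimes U(\mathfrak g_{j-1}))^{G_{j-1}}$. On coinvariants it acts as $\sum\check u\,d\in D_j^{G_{j-1}}$, where $\check u$ is the image in $D_j$ of the antipode of $u$. By the first fundamental theorem, $\operatorname{gr}D_j^{G_{j-1}}$ is generated by the entries of $a_jb_j$. These are the symbols of the elements of $\mathfrak g_j$. So $D_j^{G_{j-1}}$ is the image of $U(\mathfrak g_j)$. ∎

### 5.4. Towers

A *tower* is a sequence $W_1,\dots,W_r$ with the following properties.

* $W_j$ is a nonzero finite-dimensional rational $G_j$-module twisted by a character of $\mathfrak g_j$.
* $\dim W_j=1$ whenever $j<r$ is not a jump.

Define modules $N_j$ and subalgebras $\mathcal T_j\subset\mathcal L(N_j)$ by $N_1=W_1$, $\mathcal T_1=\operatorname{End}W_1$, and
$$N_j=W_j\otimes\Theta N_{j-1},\qquad \mathcal T_j=\operatorname{End}W_j\otimes\Theta(\mathcal T_{j-1}).$$
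We call $N=N_r$ a *tower module*. Put $W=W_1\otimes\dots\otimes W_r$, with $\mathfrak p$ acting on $W_j$ by restriction to $V_j$. By (4) and the tensor identity, $N\cong U\otimes_{U(\mathfrak p)}W$.

**Proposition 7.** *Let $N$ be a tower module.*

1. $\mathcal L(N)=\mathcal T_r$.
2. *The ring $\mathcal L(N)$ is prime and has multiplicity $(\dim W)^2$.*
3. *We have $\operatorname{Ext}^1_U(Y,\mathcal L(N))=0$ for every small right module $Y$.*

*Proof.* Put $D=\bigotimes D_j$, $\delta=\bigotimes\delta_j$ and $\iota=(\iota_j)$. Taking invariants and coinvariants one group at a time shows that $N=(\delta\otimes W)_{\operatorname{Lie}G'}$, and that $\mathcal T_r$ is the image of
$$\mathcal A=(D\otimes\operatorname{End}W)^{G'}.$$
For the order filtration, $\operatorname{gr}\mathcal A=(\mathbb C[T^*X]\otimes\operatorname{End}W)^{G'}$.

*Comparison of symbols.* Let $\mathfrak k=\bigoplus_{j=1}^r\mathfrak g_j$. The point $\iota$ has an open orbit, with stabilizer $\mathfrak p$ embedded by $\xi\mapsto(\xi|_{V_j})_j$. Thus $\delta\otimes W\cong U(\mathfrak k)\otimes_{U(\mathfrak p)}W$ as filtered modules. The quotient map to $N$ is filtered, and its associated graded map is induced by the projection
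$$T_\iota X=\mathfrak k/\mathfrak p\longrightarrow\mathfrak g/\mathfrak p.$$
The dual of this projection sends $y\in\mathfrak u$ to $b(y)=(y|_{V_j}:V_j\to V_{j-1})_j$. Indeed, for $(\xi_j)\in\mathfrak k$ we have the telescoping sum
$$\sum_{j=2}^r\operatorname{tr}\big(b(y)_j(\xi_j\iota_j-\iota_j\xi_{j-1})\big)=\operatorname{tr}(y\xi_r).$$

An element of $D$ acts on $\operatorname{gr}\delta=\mathbb C[T^*_\iota X]$ by the restriction of its principal symbol. Also $\mathcal A_{\le k}$ is $G$-stable. So $\mathcal A\to\mathcal L(N)$ is filtered, and an element with principal symbol $f$ maps under (1) to the section
$$(g,y)\longmapsto g^{-1}\cdot f\big(g\cdot(\iota,b(y))\big).\tag{5}$$
Here $g^{-1}$ acts only on the factor $\operatorname{End}W_r$.

We restate (5) in terms of $Z$. We have $\mathcal E=\bigotimes\mathcal E_j$, where $\mathcal E_j$ is associated with the $j$-th tautological bundle and the $G_j$-module $\operatorname{End}W_j$. At a point $z\in Z$ over $\mathbb O$, the isomorphisms $\alpha_j:V_j\to\operatorname{im}y_r^{\,r-j}$ identify $\operatorname{End}W$ with the fibre of $\mathcal E$ at $y_r(z)$. For $z=g\cdot(\iota,b(y))$ we have $\alpha_j=g|_{V_j}$ when $j<r$, and $\alpha_r=1$. So (5) says that the value of the section at $y_r(z)$ is $f(z)$ under this identification.

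*Every section arises in this way.* Let $s\in\Gamma(\mathbb O,\mathcal E)$. The bundle $\mathcal E_r$ is constant. If $j<r$ is not a jump, $\mathcal E_j$ is canonically trivial. If $j$ is a jump, $\operatorname{im}y^{r-j}$ is a vector bundle on all of $\Omega$. Hence $\mathcal E$ extends to a vector bundle on $\Omega$.

The variety $\overline{\mathbb O}$ is normal [KP], and $\partial\mathbb O$ has codimension at least two. Therefore $s$ extends to $\Omega$.

By (2), the maps $\alpha_j$ at the jumps trivialize the pullback of $\mathcal E$ to $y_r^{-1}(\Omega)$. So $s$ gives a $G'$-equivariant morphism $y_r^{-1}(\Omega)\to\operatorname{End}W$. By Lemma 5 and the Cohen–Macaulay property, it extends to $Z$. By reductivity, it lifts to an equivariant morphism $f:T^*X\to\operatorname{End}W$. The section (5) attached to $f$ is $s$.

Thus the composite $\operatorname{gr}\mathcal A\to\operatorname{gr}\mathcal L(N)\hookrightarrow\Gamma(\mathbb O,\mathcal E)$ is surjective. This proves assertion 1, and also
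$$\operatorname{gr}\mathcal L(N)=\Gamma:=\Gamma(\mathbb O,\mathcal E).$$

The algebra $\Gamma$ is torsion-free over $\mathbb C[\overline{\mathbb O}]$, and its generic fibre is central simple of dimension $(\dim W)^2$. So $\Gamma$ is prime, and assertion 2 follows.

The finitely generated $S(\mathfrak g)$-module $\Gamma$ equals its module of sections outside $\partial\mathbb O$. So its local cohomology along $\partial\mathbb O$ vanishes in degrees $0$ and $1$. Hence $\operatorname{Ext}^1_{S(\mathfrak g)}(\operatorname{gr}Y,\Gamma)=0$ for small $Y$. The associated graded space of $\operatorname{Ext}^1_U(Y,\mathcal L(N))$ is a subquotient of this group, by the standard spectral sequence for good filtrations [Bj]. This proves assertion 3. ∎

## 6. Admissibility is sufficient

### 6.1. Blocks of increasing size

**Proposition 8.** *If $\mathbf A$ is admissible and $m_1\le\dots\le m_r$, then $M(\mathbf A)$ is Kostant positive and is a direct summand of a tower module.*

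*Proof.* We induct on $r$. For $r=1$ the module is simple and finite-dimensional, and both assertions are clear.

Let $r>1$. There is no restriction on $\dim W_r$, so Lemma 2 shows that both assertions are preserved by compressions. By Lemma 3, we may assume that all blocks of size $m_r$ are intervals.

Let $t$ be the last jump, or $t=1$ if there is none. By induction, $K=M(A_1,\dots,A_t)$ is positive and is a summand of the module $N_t$ of a tower $W_1,\dots,W_t$. If there is no jump, $K$ is one-dimensional and we take $W_1=K$.

The blocks $A_{t+1},\dots,A_r$ are intervals. By (4), we can choose characters $\chi_j$ of $\mathfrak g_j$, for $t\le j\le r$, so that the modules
$$K_t=\chi_t\otimes K,\qquad K_j=\chi_j\otimes\Theta K_{j-1}$$
satisfy $K_r\cong M(\mathbf A)$. To do this, choose $\chi_r,\chi_{r-1},\dots,\chi_{t+1}$ successively to give the required intervals. Then choose $\chi_t$ to cancel the resulting twist of $K$.

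Replace $W_t$ by $\chi_t\otimes W_t$, and put $W_j=\chi_j$ for $j>t$. This is a tower, and $K_j$ is a summand of $N_j$ for $j\ge t$. Let $\epsilon_t$ be the projection onto $K_t$. It induces projections $\epsilon_j$ onto $K_j$, and
$$\epsilon_j\mathcal T_j\epsilon_j\subset\Theta(\mathcal B)\quad\text{whenever}\quad\epsilon_{j-1}\mathcal T_{j-1}\epsilon_{j-1}\subset\mathcal B\subset\mathcal L(K_{j-1}).$$
Since $K_t$ is positive, $\epsilon_t\mathcal T_t\epsilon_t$ lies in the image of $U(\mathfrak g_t)$. By Lemma 6, $\epsilon_j\mathcal T_j\epsilon_j$ lies in the image of $U(\mathfrak g_j)$ for every $j\ge t$. Finally, Proposition 7 gives $\mathcal L(K_r)=\epsilon_r\mathcal T_r\epsilon_r$. So $K_r$ is positive. ∎

**Corollary 9.** *In the situation of Proposition 8, the ideal $I=\operatorname{Ann}M(\mathbf A)$ is prime, $\operatorname{mult}(U/I)=(\dim E(\mathbf A))^2$, and $\operatorname{Ext}^1_U(Y,U/I)=0$ for all small $Y$.*

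*Proof.* Write the tower module as $N=M_1\oplus M_2$ with $M_1=M(\mathbf A)$. Then $U/I=\mathcal L(M_1)$ is a corner ring of $\mathcal L(N)$, and is a direct summand of it as a $U$-bimodule. The first and third assertions follow from Proposition 7.

The summand $M_2$ has a parabolic Verma flag [Hu, §9.8]. Let $d_k$ be the total dimension of the inducing modules in a flag of $M_k$. Then $d_1=\dim E(\mathbf A)$ and $d_1+d_2=\dim W$. Lemma 4 and left exactness of $\mathcal L$ give $\operatorname{mult}\mathcal L(M_k,M_l)\le d_kd_l$. The four multiplicities add up to $(d_1+d_2)^2$, so all four inequalities are equalities. ∎

### 6.2. Arbitrary order

**Lemma 10.** *Let $\mathbf A'$ be a reordering of $\mathbf A$. Then $\operatorname{Ann}M(\mathbf A')$ kills every composition factor of $M(\mathbf A)$.*

*Proof.* Put $M=M(\mathbf A)$ and $M'=M(\mathbf A')$, and let $\mathfrak h$ be the diagonal Cartan subalgebra. Let $\Lambda$ be the group algebra of $\mathfrak h^*$, localized at the elements $1-e^\alpha$ for all roots $\alpha$. It carries an action of $S_n$, and it embeds in the ring of formal characters by expansion in negative roots. We have
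$$\operatorname{ch}M=\frac{\sum_{w\in S_{m_1}\times\dots\times S_{m_r}}\operatorname{sgn}(w)e^{w(\lambda+\rho)}}{\sum_{w\in S_n}\operatorname{sgn}(w)e^{w\rho}}.$$
Hence $\operatorname{ch}M'=\pm\pi(\operatorname{ch}M)$ in $\Lambda$, for some $\pi\in S_n$.

For $u\in U$ of weight zero, put $\tau_M(u)=\sum_\mu\operatorname{tr}(u|M_\mu)e^\mu$. Extend $\tau_M$ by zero on the other weight spaces of $U$. For a root vector $\xi$ of weight $\alpha$, cyclicity of the trace gives $\tau_M(\xi u)=e^\alpha\tau_M(u\xi)$. Therefore
$$(1-e^{-\alpha})\,\tau_M(\xi u)=\tau_M([\xi,u]).$$
For $h_1,\dots,h_k\in\mathfrak h$ we also have
$$\tau_M(h_1\cdots h_k)=\partial_{h_1}\cdots\partial_{h_k}\operatorname{ch}M,\qquad \partial_he^\mu=\mu(h)e^\mu.$$
By induction on PBW degree, these rules show that $\tau_M$ takes values in $\Lambda$ and is determined by $\operatorname{ch}M$. The rules are equivariant under permutation matrices. Hence $\tau_{M'}(\pi u)=\pm\pi(\tau_M(u))$.

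The ideal $I'=\operatorname{Ann}M'$ is $G$-stable, so $\tau_M(I')=0$. Applying this to powers shows that each $u\in I'$ of weight zero is nilpotent on every weight space of $M$.

Suppose $I'$ did not kill a simple subquotient $L$ with highest weight vector $v$. Then $I'v=L$, so $uv=v$ for some $u\in I'$ of weight zero. This contradicts nilpotence. ∎

*End of the proof of Theorem A.* Let $\mathbf A'$ be admissible, and let $\mathbf A$ be a reordering with increasing sizes. Write $M',M$ for the modules and $I',I$ for their annihilators. Put $d=\dim E(\mathbf A)=\dim E(\mathbf A')$.

By Lemma 10, a power of $I'$ lies in $I$. Since $I$ is prime, $I'\subset I$. Corollary 9 and Lemma 4 give
$$d^2=\operatorname{mult}(U/I)\le\operatorname{mult}(U/I')\le\operatorname{mult}\mathcal L(M')\le d^2.$$
So the submodule $I/I'$ of $\mathcal L(M')$ has multiplicity zero. By Lemma 4, $I'=I$.

The quotient $Y=\mathcal L(M')/(U/I)$ also has multiplicity zero. Its associated variety is $G$-stable, so $Y$ is small. By Corollary 9, the sequence of right modules
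$$0\to U/I\to\mathcal L(M')\to Y\to0$$
splits. Lemma 4 now forces $Y=0$. ∎

Since $I'=I$, **Corollary 9 holds for every admissible tuple**, in any order.

## 7. Proofs of Theorem B and Corollary C

*Proof of Theorem B.* Let $M$ be thin with socle $L$. We may assume $M\ne L$. For any finite-dimensional module $C$, comparison of Gelfand–Kirillov dimensions gives
$$\operatorname{Hom}_{\mathfrak g}(C\otimes L,M/L)=\operatorname{Hom}_{\mathfrak g}(L,C^*\otimes M/L)=0$$
and
$$\operatorname{Hom}_{\mathfrak g}(C\otimes M/L,M)=0.$$
The first equality shows that $\mathcal L(M)$ preserves $L$. The second shows that restriction $\mathcal L(M)\to\mathcal L(L)$ is injective. Restriction is compatible with the maps from $U$. So if $L$ is positive, then $M$ is positive.

Conversely, suppose $M$ is positive. By Theorem A its blocks are admissible, so Corollary 9 applies to $\mathcal L(M)=U/I$.

Put $J=\operatorname{Ann}(M/L)\supset I$. For modules $K$ in category $\mathcal O$ one has $\operatorname{GKdim}(U/\operatorname{Ann}K)=2\operatorname{GKdim}K$ [Ja, Kap. 10]. Hence
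$$\operatorname{GKdim}(U/J)<\dim\mathbb O=\operatorname{GKdim}(U/\operatorname{Ann}L).$$
It follows that $U/J$ is small and that $JL=L$.

For $\phi\in\mathcal L(L)$ and $u\in J$, the composite $M\xrightarrow{u}L\xrightarrow{\phi}L\subset M$ is ad-finite. Thus $\mathcal L(L)J\subset\mathcal L(M)$. The right module
$$Y=(\phi U+\mathcal L(M))/\mathcal L(M)$$
is therefore a quotient of $U/J$, and so is small. By Corollary 9, it lifts to a submodule $Y'\subset\mathcal L(L)$ with $Y'J=0$. Then $Y'L=Y'JL=0$, so $Y'=0$ and $\phi\in\mathcal L(M)$. Hence $\mathcal L(L)=\mathcal L(M)$ is a quotient of $U$. ∎

*Proof of Corollary C.* The blocks of $\Delta_w^{\mathfrak p}$ are $A_j=\{1-c:c\in C_j\}$. They are pairwise disjoint, so Theorem A gives the stated criterion.

It remains to count admissible ordered set partitions with the given sizes. In such a partition the blocks of the largest size $m$ are intervals. Deleting them and renumbering leaves an admissible partition of $t_m$ elements. Conversely, inserting $k_m$ labelled intervals of size $m$ anywhere into such a partition preserves admissibility. There are $(t_m+k_m)!/t_m!$ ways to insert them. Induction gives the formula. ∎
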